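\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\UTB}{\mathrm{UTB}}
\newcommand{\INT}{\mathrm{INT}}
\newcommand{\REG}{\mathrm{REG}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\dpt}{\mathrm{dp}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\df}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}{Convention}

\begin{document}
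\title{Long Models of Compositional Truth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer the question of Wcisło \cite{coll} on $\kappa$-like models of the
compositional truth theory $\CT^-$. Every model of $\PA$ of cardinality less
than $\kappa$ has a $\kappa$-like elementary extension which expands to a
model of $\CT^-$. For a countable model, the extension can be taken to be an
end extension exactly when the model is short recursively saturated. Using the
disjunctions with stopping conditions of \cite{mpt}, we show that every
countable model of $\CT^-$ with internal induction has $\kappa$-like end
extensions for all uncountable $\kappa$. In contrast, some model of this theory
of size $\aleph_1$ has no proper end extension. We also show that a model with
a countable nonstandard initial segment expands to $\CT^-$ if and only if it
expands to $\UTB$.
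\end{abstract}

\section{Introduction}

\subsection{Models of Truth Theories}

One can measure an axiomatic theory of truth over Peano Arithmetic by asking
which models of $\PA$ can be expanded to satisfy it. The basic example is
$\CT^-$, which consists of Tarski's compositional clauses with no induction for
the truth predicate. Its countable models are well understood. By theorems of
Kotlarski, Krajewski and Lachlan \cite{kkl,lachlan}, a countable nonstandard
model expands to $\CT^-$ if and only if it is recursively saturated.

For uncountable models recursive saturation is still necessary, but Smith
\cite{smith} showed that it is not sufficient. Łełyk and Wcisło found a
stronger necessary condition: the model must expand to $\UTB$, the theory of
uniform Tarski biconditionals with full induction. They proved this for $\CT^-$
in \cite{weak}, and for positive truth with internal induction in \cite{mpt}.
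The key device of \cite{mpt} is the \emph{disjunction with a stopping
condition}. It is a case distinction of nonstandard length, which the truth
predicate evaluates correctly whenever the search through the cases stops after
a standard number of steps. There it limits the supply of models of a truth
theory. We shall use it to construct such models.

\subsection{$\kappa$-like Models and End Extensions}

\begin{definition}
Let $\kappa$ be an uncountable cardinal. A model is \df{$\kappa$-like} if it
has cardinality $\kappa$ and all its proper initial segments are smaller. A
structure $(N,T')$ is an \df{end extension} of $(M,T)$ if $M$ is a substructure
and an initial segment of $N$, and $T'\cap M=T$.
\end{definition}

Every completion of $\PA$ has $\kappa$-like models for every uncountable
$\kappa$, by the MacDowell--Specker theorem. That theorem needs induction, and
some countable models of $\CT^-$ have no proper end extension satisfying
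$\CT^-$ \cite{smith}. Kaye proposed building $\omega_1$-like models of $\CT^-$
nonetheless, in order to prove that collection for the truth predicate is
conservative over $\PA$ (see \cite{local}). Wcisło \cite{coll} carried this
out. He showed that countable models of $\CT^-$ with internal induction and a
regularity condition have proper end extensions of the same kind. He deduced
that every countable model of $\PA$ has an $\omega_1$-like elementary extension
which expands to $\CT^-$.

His construction needs countability at each step, so it ends at $\omega_1$.
Two-cardinal transfer theorems carry the conclusion to successor cardinals under
set-theoretic hypotheses, but they do not reach limit cardinals. He therefore
asked the first of the following questions. The second was raised by Kossak and
Wcisło, and the answer in \cite{coll} covers countable models only.

\begin{question}[{\cite[Section 3]{coll}}]\label{q1}
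Given a countable $M\models\PA$ and an uncountable cardinal $\kappa$, does $M$
have a $\kappa$-like elementary end extension which expands to $\CT^-$?
\end{question}

\begin{question}[{\cite[Section 6]{kw}}]\label{q2}
Does every model of $\CT^-$ with internal induction have a proper end extension
satisfying $\CT^-$?
\end{question}

Lachlan's theorem already excludes some $M$ in Question \ref{q1}. We determine
exactly which $M$ have such end extensions. We also answer the version with
arbitrary elementary extensions, which is the one that matches Wcisło's theorem
for $\omega_1$.

\subsection{Compositional Truth and its Extensions}

\begin{convention}\leavevmode
\begin{enumerate}
\item The arithmetical language has the symbols $0,S,+,\times$ and
$=,\neg,\vee,\exists$. Terms, formulae and sentences are meant in the sense of
the model at hand. The numeral $S^x(0)$ is written $\num{x}$, and $t^\circ$ is
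the value of a closed term $t$.
\item An \df{instance} of a formula results from substituting numerals for all
its free variables. The depth $\dpt(\phi)$ counts nested connectives and
quantifiers, so atomic formulae have depth $0$.
\item ``Definable'' allows parameters. An expansion of a model of $\PA$ is
\df{inductive} if it satisfies induction in its whole language.
\end{enumerate}
\end{convention}

\begin{definition}
For a set $Y$ of sentences, $\Gamma(Y)$ consists of the following sentences:
\begin{enumerate}
\item $s=t$, where $s^\circ=t^\circ$;
\item $\neg\psi$, where $\psi\notin Y$;
\item $\psi\vee\eta$, where $\psi\in Y$ or $\eta\in Y$;
\item $\exists v\psi$, where $\psi(\num{x})\in Y$ for some $x$.
\end{enumerate}
The theory $\CT^-$ is $\PA$ with the axiom $T=\Gamma(T)$. We consider three
further principles.
\begin{itemize}
\item \df{Internal induction}, $\INT$: for every formula $\phi(v)$, if the set
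$\{x\mid T\phi(\num{x})\}$ contains $0$ and is closed under successor, then it
contains every number.
\item \df{Regularity}, $\REG$: $T\phi(\bar s)\equiv T\phi(\bar t)$ for all
coded sequences $\bar s,\bar t$ of closed terms with the same values.
\item $\Coll$: the collection scheme for the language with $T$.
\end{itemize}
The theory $\UTB$ has full induction and, for each standard arithmetical $\phi$,
the axiom $\forall\bar t\,\bigl(T\phi(\bar t)\equiv\phi(\bar t^{\,\circ})\bigr)$.
\end{definition}

The \df{children} of a sentence are the sentences consulted in its clause for
$\Gamma$. A \df{descendant of rank $k$} is reached by a coded path of $k\geq0$
steps from parent to child. A \df{near descendant} is one of standard rank. A
set $Y$ is \df{correct at} $\phi$ if $Y$ and $\Gamma(Y)$ agree on $\phi$. It is
\df{$k$-correct at} $\phi$ if it is correct at all descendants of $\phi$ of rank
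less than $k$.

An extension $\M\prec\N$ is \df{conservative} if every set definable in $\N$
meets $M$ in a set definable in $\M$. We use the following classical result; see
\cite{gaifman} and \cite[Theorem 2.2.8 and Section 3.3]{ks}.

\begin{fact}[MacDowell--Specker, Gaifman]\label{ms}
Let $\M$ be inductive, in a countable language. Then $\M$ has a proper
conservative elementary end extension of cardinality $|M|$. For each
$\kappa>|M|$ it has a $\kappa$-like one, generated over $M$ by a sequence of
indiscernibles over $M$. If $M$ is countable, this extension therefore realises
only countably many types over $M$.
\end{fact}

\begin{fact}\label{bounded}
Let $\N$ be a conservative elementary end extension of an inductive $\M$. If
$E$ is coded in $N$ and its size, computed in $N$, lies in $M$, then $E\cap M$
is bounded in $M$.
\end{fact}

Indeed, $E\cap M$ is definable in $\M$. If it were unbounded, it would have
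coded subsets of every size in $M$.

In Section \ref{s2} we prove that every countable model of $\CT^-+\INT$ has
$\kappa$-like end extensions. In Section \ref{s3} we treat uncountable ground
models, obtain regular truth predicates, and settle Question \ref{q1}. In
Section \ref{s4} we answer Question \ref{q2} negatively. For models with a
countable nonstandard initial segment, such as the $\omega_1$-like ones, we
arrive at the following picture of expandability:
\[
\CT^-+\REG+\INT+\Coll\iff\CT^-\iff\UTB\implies\text{recursive saturation}.
\]
The last arrow cannot be reversed, by \cite{kaufmann,shelah}.

Several ingredients are borrowed. Disjunctions with stopping conditions go back
to \cite{lachlan,smith,cwl}. We use them as in \cite[Section 3]{mpt}, to merge a
sequence of formulae into one formula to which internal induction applies.
Treating each nonstandard formula as a separate predicate before taking an end
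extension comes from \cite{local,coll}. Copying truth values from formulae of
small depth is Pakhomov's technique, used for countable models in \cite{coll}.
The obstruction in Section \ref{s4} is that of Mills \cite{mills}. What we add is
a definable colouring of all formulae by boundedly many colours. Stopping
conditions stated in terms of colours let us handle uncountably many formulae
in a single step.

\section{Countable Models of $\CT^-+\INT$}\label{s2}

\begin{theorem}\label{A}
Let $(M,T)\models\CT^-+\INT$ be countable and let $\kappa$ be uncountable. Then
$(M,T)$ has a $\kappa$-like end extension $(N,T')\models\CT^-+\INT$ with
$M\prec N$.
\end{theorem}

We begin with the colouring, which makes sense in any model of $\PA$. Put
$x*y=\langle x,y\rangle+1$, using Cantor's pairing function. Each $z\neq0$ is
uniquely of the form $x*y$, and then $x,y<z$. We write $z/0=x$ and $z/1=y$, and
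we set $0/0=0/1=0$. Iteration defines $z/p$ for every binary word $p$.

\begin{definition}\label{colour}
The \df{shape} of a formula is given by
\[
\sh(s=t)=0,\qquad \sh(\phi\vee\psi)=\sh(\phi)*\sh(\psi),\qquad
\sh(\neg\phi)=\sh(\exists v\phi)=\sh(\phi)*\sh(\phi).
\]
Fix a nonstandard $d$. Let $\chi(0)=0$. For $z\neq0$, let $\chi(z)$ be the least
positive number different from all $\chi(z/p)$ with $0<|p|\leq d$. The
\df{colour} of $\phi$ is $\chi(\sh(\phi))$.
\end{definition}

The function $\chi$ is definable from $d$, its values are below $2^{d+1}$, and
\begin{equation}\label{rainbow}
\chi(z)\neq\chi(z/p)\qquad\text{whenever } z\neq0 \text{ and } 0<|p|\leq d.
\end{equation}
Substitution of terms does not change shapes. Hence a descendant of $\phi$ of
rank $k$ has shape $\sh(\phi)/p$ for some $p$ of length $k$.

\begin{definition}
Let $(\alpha_i)_{i\leq c}$ and $(\beta_i)_{i\leq c}$ be coded sequences of
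formulae in a fixed finite list $\bar v$ of variables. Put
$\delta_c=\alpha_c\wedge\beta_c$ and
$\delta_i=(\alpha_i\wedge\beta_i)\vee(\neg\alpha_i\wedge\delta_{i+1})$ for $i<c$.
We call $\delta_0$ the \df{disjunction of the $\beta_i$ with stopping condition
$\alpha$}.
\end{definition}

\begin{lemma}[\cite{cwl,mpt,kw}]\label{stop}
In a model of $\CT^-$, suppose that $k$ is standard and is the least index with
$T\alpha_k(\num{\bar x})$. Then
$T\delta_0(\num{\bar x})\equiv T\beta_k(\num{\bar x})$.
\end{lemma}
\begin{proof}
Apply the compositional axioms to $\delta_0,\ldots,\delta_k$ in turn.
\end{proof}

If $M$ is standard, then $(M,T)$ is inductive and Theorem \ref{A} follows from
Fact \ref{ms}. For the rest of this section, fix a countable nonstandard
$(M,T)\models\CT^-+\INT$ and a nonstandard $d\in M$.

Call a formula \df{narrow} if the number of its free variables is standard. Let
$\X$ consist of the relations $\{\bar x\mid T\phi(\num{\bar x})\}$ for narrow
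$\phi\in M$, and put $\M=(M,X)_{X\in\X}$. The language of $\M$ is countable.

Every relation definable in $\M$ belongs to $\X$. To see this, take its
definition, replace the parameters by numerals, and replace each atom $X(\bar t)$
by $\exists\bar v\,(\bar v=\bar t\wedge\phi(\bar v))$, where $\phi$ defines $X$.
Here the variables of the definition are first renamed to differ from $\bar v$.
Finitely many uses of the compositional axioms show that the resulting formula
defines the same relation under $T$. It follows by $\INT$ that $\M$ is inductive.

The next lemma makes a set correct on whole colour classes, without disturbing
it where it was already correct to a sufficient depth.

\begin{lemma}\label{repair}
Let $Y\in\X$ be a set of sentences. For all sufficiently small nonstandard $m$
and every coded set $C$ of size at most $m$, there is a set of sentences
$Y'\in\X$ such that:
\begin{enumerate}
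\item $Y'$ is correct at every sentence whose colour is in $C$;
\item $Y'$ agrees with $Y$ on every sentence at which $Y$ is $m$-correct.
\end{enumerate}
\end{lemma}
\begin{proof}
We evaluate a sentence from the top, stop at the first descendants whose colour
is outside $C$, and consult $Y$ there. Formally, let $\Gamma_C(X)$ agree with
$\Gamma(X)$ on sentences with colour in $C$, and with $X$ on all others. We first
show that $Y'=\Gamma_C^m(Y)$ works when $m$ is standard.

Let $r(\phi)$ be the largest number of terms of a path from parent to child which
starts at $\phi$ and has all its colours in $C$. By \eqref{rainbow}, the colours
along a path of standard length are distinct, so $r(\phi)\leq m$. If $r(\phi)=0$,
then $\Gamma_C$ never changes the membership of $\phi$. Otherwise all children of
$\phi$ have smaller $r$. By induction on $r(\phi)$, the membership of $\phi$ in
$\Gamma_C^j(Y)$ is therefore constant for $j\geq r(\phi)$. Thus
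$\Gamma_C(Y')=Y'$, which is (1).

For (2), we check by induction on $j$ that $\Gamma_C^j(Y)$ agrees with $Y$
wherever $Y$ is $j$-correct. Let $Y$ be $(j+1)$-correct at $\phi$. We may assume
that the colour of $\phi$ is in $C$. Then $\Gamma_C^j(Y)$ agrees with $Y$ on the
children of $\phi$. So on $\phi$ the set $\Gamma_C^{j+1}(Y)$ agrees with
$\Gamma(Y)$, and hence with $Y$.

A definition of the relation $y\in\Gamma_C^m(Y)$, in the variables $C$ and $y$,
can be written down primitive recursively in $m$. Substituting the formula which
defines $Y$, as above, gives a coded sequence $(\beta_m(C,y))_{m\leq d}$ whose
terms of standard index define these relations under $T$. Take their disjunction
with the stopping condition $\alpha_m=(z=\num{m})$. By Lemma \ref{stop}, it
defines a relation $W(z,C,y)$ in $\X$ whose section $W_{m,C}$ equals
$\Gamma_C^m(Y)$ for standard $m$. Consider the statement ``for every $C$ of size
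at most $m$, the section $W_{m,C}$ is a set of sentences satisfying (1) and
(2)''. It holds in $\M$ for all standard $m$, so overspill finishes the proof.
\end{proof}

By Fact \ref{ms}, fix a $\kappa$-like conservative elementary end extension $\N$
of $\M$ which realises countably many types over $M$. We use the same letter for
$X\in\X$ and for its interpretation in $\N$. Properties (1) and (2) above
transfer to $\N$.

Call a sentence of $N$ \df{old} if it is an instance of a narrow formula from
$M$. The numerals substituted may lie outside $M$. Children of old sentences are
old. For narrow $\psi(\bar w)\in M$, the set $T_\psi$ of instances of $\psi$ which
lie in $T$ belongs to $\X$. It is defined by the formula
\begin{equation}\label{tpsi}
\exists\bar w\,\bigl(\text{``$y$ is the instance of $\num{\psi}$ at $\bar w$''}
\wedge\psi(\bar w)\bigr),
\end{equation}
which depends primitive recursively on $\psi$. Let $T^+\subseteq N$ be the union
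of the interpretations of all $T_\psi$ in $\N$. By elementarity, $T_\psi$ and
$T_{\psi'}$ agree on the common instances of $\psi$ and $\psi'$, and $T^+$ is
correct at every old sentence. Moreover, $T^+\cap M=T$.

We want to extend $T^+$. First we show that each type meets only a coded part of
it.

\begin{lemma}\label{cover}
Let $q$ be the type over $M$ of a sentence of $N$. There is a sequence $(\psi_k)$
of formulae, coded in $M$, such that $\psi_k$ is narrow for standard $k$, and
every old near descendant of a realisation of $q$ is an instance of $\psi_k$ for
some standard $k$.
\end{lemma}
\begin{proof}
Say that $\psi$ \emph{covers} $\eta$ if every instance of $\eta$ is an instance of
$\psi$. We claim that a narrow $\eta\in N$ with an old instance is covered by a
narrow formula from $M$.

Let $\eta$ have a common instance with a narrow $\psi\in M$. By a \emph{slot} of a
formula we mean a maximal occurrence of a term $S^h(u)$, where $u$ is $0$ or a free
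occurrence of a variable. Substitution of numerals maps slots bijectively to
slots. So $\eta$ and $\psi$ differ only in the contents of their slots. Suppose
that the $i$-th slot contains $S^{h_i}(u_i)$ in $\eta$ and $S^{g_i}(u'_i)$ in
$\psi$. Sort the slots into finitely many groups according to the pair
$(u_i,u'_i)$. Because of the common instance, $h_i-g_i$ is constant on each group.

For each group, choose a new variable $z\in M$, let $j$ be an index in the group
with $g_j$ least, and put $S^{g_i-g_j}(z)$ in each slot $i$ of the group. The
resulting formula $\psi'$ is narrow. It is no longer than $\psi$ and uses only
finitely many new symbols, all from $M$, so $\psi'\in M$. Substituting
$S^{h_j}(u_j)$ for each $z$ turns $\psi'$ into $\eta$. Hence $\psi'$ covers $\eta$,
as claimed.

Now let $\phi$ realise $q$, and let $\phi_p$ be its subformula at position $p$. For
$|p|,n\leq d$, let $s(p,n)$ be the least formula with at most $n$ free variables
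which covers $\phi_p$. If there is no such position or formula, let it be $0=0$. By
Fact \ref{bounded}, some $e\in M$ bounds all values of $s$ which lie in $M$. Replace
the values above $e$ by $0=0$. The resulting table is coded in $M$. List it as
$(\psi_k)$ so that standard indices correspond to standard pairs $(p,n)$.

Let $\phi'$ realise $q$. An old near descendant of $\phi'$ is an instance of
$\phi'_p$ for some standard $p$, and $\phi'_p$ is narrow. By the claim, $\phi'_p$ is
covered by some $\psi\in M$ with a standard number $n$ of free variables. Since
$\phi$ and $\phi'$ have the same type over $M$, the same formulae from $M$ cover
$\phi_p$ and $\phi'_p$. Thus $s(p,n)\leq\psi$, so $s(p,n)$ lies in $M$ and covers
$\phi'_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $q_0,q_1,\ldots$ list the types over $M$ of sentences of $N$, and let $a_j$
realise $q_j$. Let $B_n$ be the set of near descendants of all realisations of the
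$q_j$ with $j<n$. These sets are closed under children, and their union contains
every sentence. We construct $Y_n\in\X$, starting with $Y_0=\emptyset$, such that in
$\N$:
\begin{enumerate}
\item[(i)] $Y_n$ is correct at every element of $B_n$;
\item[(ii)] $Y_n$ agrees with $T^+$ on the old elements of $B_n$;
\item[(iii)] $Y_{n+1}$ agrees with $Y_n$ on $B_n$.
\end{enumerate}

Suppose that $Y_n$ is given. Interleave the sequences which Lemma \ref{cover}
provides for $q_0,\ldots,q_n$ into one sequence $(\psi_k)$. Let $I_k$ be the set of
instances of $\psi_0,\ldots,\psi_k$ in $N$. Then $I=\bigcup_{k\in\omega}I_k$ consists
of old sentences and contains all old elements of $B_{n+1}$. Form the disjunction of
the formulae \eqref{tpsi} for the $\psi_k$, with the stopping condition ``$y$ is an
instance of $\num{\psi_k}$''. It defines a set $Z\in\X$. By Lemma \ref{stop} and
elementarity, $Z$ agrees with $T^+$ on $I$.

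\emph{Step 1: combining $Y_n$ and $Z$.} By (ii), the following holds for every
standard $k$:
\begin{quote}
for each $j<n$, the sets $Y_n$ and $Z$ agree on those descendants of $a_j$ of rank
at most $k$ which lie in $I_k$.
\end{quote}
By overspill in $\N$, it holds for a nonstandard $k=e\in M$. What it says of $a_j$
has all its other parameters in $M$, so it is true of every realisation of $q_j$.
Hence the set $Y=(Z\cap I_e)\cup(Y_n\setminus I_e)$, which is in $\X$, agrees with
$Y_n$ on $B_n$ and with $T^+$ on $I$.

\emph{Step 2: a uniform depth of correctness.} Let $P$ consist of $B_n$ and the old
elements of $B_{n+1}$. Both parts are closed under children, so $Y$ is correct at
every element of $P$. Thus for every standard $k$:
\begin{quote}
$Y$ is $k$-correct at each $a_j$ with $j<n$, and at each descendant of $a_n$ of rank
at most $k$ which lies in $I_k$.
\end{quote}
Again this holds for a nonstandard $k=e'\in M$, and for all realisations of the types
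involved. It follows that $Y$ is $\lfloor e'/2\rfloor$-correct at every element of
$P$.

\emph{Step 3: the new type.} Choose a nonstandard $m\leq e'/2$ for which Lemma
\ref{repair} applies to $Y$, and a nonstandard $l$ with $2^{l+1}\leq m$. Put
\[
C=\{\chi(\sh(a_n)/p)\mid |p|\leq l\}.
\]
This set has size at most $m$ and is bounded by $2^{d+1}$, so its code is in $M$.
Consequently, every realisation of $q_n$ gives the same set $C$, and all near
descendants of these realisations have colours in $C$. Let $Y_{n+1}$ be the set $Y'$
from Lemma \ref{repair}. It is correct at all these descendants, and by Step 2 it
agrees with $Y$ on $P$. This gives (i)--(iii).

Finally, put $T'=\bigcup_n(Y_n\cap B_n)$. By (iii), $T'$ agrees with $Y_n$ on $B_n$.
So $(N,T')\models\CT^-$ by (i), and $T'\cap M=T$ by (ii). Given $\phi(v)\in N$, choose
$n$ with $\exists v\phi\in B_n$. Then
$\{x\mid T'\phi(\num{x})\}=\{x\mid\phi(\num{x})\in Y_n\}$ is definable in the inductive
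structure $\N$. Hence $\INT$ holds.
\end{proof}

\section{Uncountable Models of $\CT^-$}\label{s3}

Theorem \ref{A} starts from a countable model, and it neither assumes nor provides
regularity. If we may choose the truth predicate ourselves, both limitations
disappear, and the extension can be made elementary for the truth predicate too.

We regard an interval $[0,e]$ as a structure with the graphs of $+$ and $\times$.
Recall that a structure is \df{resplendent} if it satisfies every $\Sigma^1_1$
sentence with parameters which is consistent with its theory in those parameters.

\begin{theorem}\label{B}
Let $M\models\PA$, and suppose that $[0,e]$ is countable or resplendent for some
nonstandard $e\in M$. The following are equivalent.
\begin{enumerate}
\item $M$ expands to a model of $\CT^-$.
\item $M$ expands to a model of $\UTB$.
\item $M$ has an expansion $(M,T)\models\CT^-+\REG+\INT+\Coll$ which has a
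$\kappa$-like elementary end extension for every $\kappa>|M|$.
\end{enumerate}
\end{theorem}

Clearly (3) implies (1). That (1) implies (2), for every model of $\PA$, is the main
theorem of \cite{weak}; see also \cite[Section 5]{kw}. To get from (2) to (3), we
specify for each formula where its evaluation should stop, in a way compatible with
the choices for its subformulae.

Fix a nonstandard $d$, and let $\chi$ be as in Definition \ref{colour}. We view numbers
as binary trees, with height given by $\hgt(0)=0$ and
$\hgt(x*y)=1+\max(\hgt(x),\hgt(y))$. Let $\pi_k(z)$ be the code of the sequence
$(\chi(z/p))_{|p|\leq k}$, and put $\pi=\pi_d$. The three sets
\[
D=\{\pi(z)\mid z\in M\},\quad
R=\{(\pi(x*y),\pi(x),\pi(y))\mid x,y\in M\},\quad
K=\{t\mid\hgt(t)\leq d^2\}
\]
are definable and bounded by a primitive recursive function of $d$. In particular,
they are coded.

\begin{definition}
A \df{stopping function} for $d$ is a function $g\colon D\to K$, not required to be
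definable, such that $g(u)=g(v)*g(w)$ for all $(u,v,w)\in R$.
\end{definition}

\begin{lemma}\label{exists}
Under the hypothesis of Theorem \ref{B}, there is a stopping function for every
sufficiently small nonstandard $d$.
\end{lemma}
\begin{proof}
First let $M$ be countable and let $d$ be any nonstandard element. Write $x\approx y$
if $\pi_{d-k}(x)=\pi_{d-k}(y)$ for some standard $k$. This is an equivalence relation
with the following properties:
\begin{enumerate}
\item[(a)] if $x\approx y$, then $x/i\approx y/i$ for $i=0,1$;
\item[(b)] if $x\approx0$, then $x=0$;
\item[(c)] if $x\neq0$ and $p$ is a nonempty standard word, then $x\not\approx x/p$.
\end{enumerate}
Here (c) follows from \eqref{rainbow}. Enumerate $M$ as $a_0=0,a_1,\ldots$, and let
$A_n$ be the set of all $x$ with $x\approx a_j/p$ for some $j\leq n$ and some standard
$p$. We construct an increasing chain of maps $H_n\colon A_n\to M$, each constant on
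$\approx$-classes, such that for $x\in A_n$
\begin{equation}\label{good}
H_n(x/i)=H_n(x)/i,\qquad x\neq0\rightarrow H_n(x)\neq0,\qquad \hgt(H_n(x))\leq nd.
\end{equation}

Put $H_0(0)=0$. Given $H_n$, write $a=a_{n+1}$ and $b_j=H_n(a_j)$ for $j\leq n$. Let
$\Phi(k,y)$ be the arithmetical formula which says that $\hgt(y)\leq(n+1)d$ and that,
for all $j\leq n$ and all words $p,q$ of length at most $k$,
\begin{align*}
\pi_{d-k}(a/p)=\pi_{d-k}(a_j/q)&\ \rightarrow\ y/p=b_j/q,\\
\pi_{d-k}(a/p)=\pi_{d-k}(a/q)&\ \rightarrow\ y/p=y/q,\\
a/p\neq0&\ \rightarrow\ y/p\neq0.
\end{align*}
We show that $\exists y\,\Phi(k,y)$ holds for standard $k$. Let $F$ be the finite set
of those classes of elements $a/p$, with $|p|\leq k$, which lie outside $A_n$. Define
\[
G(x)=\begin{cases}
H_n(x)&\text{if }x\in A_n,\\
G(x/0)*G(x/1)&\text{if the class of $x$ is in }F,\\
0&\text{otherwise.}
\end{cases}
\]
By (c), a branch of this recursion never returns to a class in $F$, so it stops within
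$|F|$ steps. By (a), $G$ is constant on classes. Its values have height at most
$nd+|F|$. Induction on $|p|$ gives $G(a)/p=G(a/p)$ for $|p|\leq k$, and this value is
nonzero if $a/p\neq0$. Also $b_j/q=G(a_j/q)$. Since $k$ is standard, equality of
$\pi_{d-k}$ implies $\approx$. Hence $\Phi(k,G(a))$ holds.

By overspill, $\Phi(k,y)$ holds for some $y$ and some nonstandard $k\leq d$. For this
$k$, the relation $\approx$ implies equality of $\pi_{d-k}$. We may therefore extend
$H_n$ by putting $H_{n+1}(x)=y/p$ whenever $x\approx a/p$ with $p$ standard. The first
two clauses of $\Phi$ make this well defined. The remaining clauses, together with (b),
give \eqref{good}.

The union $H$ of the $H_n$ takes values in $K$ and satisfies $H(x*y)=H(x)*H(y)$. Since
$\pi(x)=\pi(y)$ implies $x\approx y$, we have $H=g\circ\pi$ for some $g$. This $g$ is a
stopping function.

In the general case, take $d$ so small that the $d$-th powers of the codes of $D$, $R$
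and $K$ are below $e$. Let $M_0\prec M$ be countable and contain $d$ and $e$. If $[0,e]$
is countable, include it in $M_0$. A stopping function in $M_0$ is then one in $M$.
Suppose instead that $[0,e]$ is resplendent. The existence of a stopping function is a
$\Sigma^1_1$ sentence about $[0,e]$, with the three codes as parameters. It holds in the
elementary substructure $[0,e]\cap M_0$, and hence in $[0,e]$.
\end{proof}

We now turn a stopping function into a truth predicate. With Section \ref{s4} in mind,
we leave some freedom as to what happens when an evaluation stops. Let $\Lang^*$ extend
the arithmetical language by binary predicates $P_i$, for $i\in M$. An \df{output} is an
arithmetically definable map $\beta$ from arithmetical formulae to atomic
$\Lang^*$-formulae which adds no free variables and commutes with the substitution of
closed terms for free variables. The constant map with value $0=0$ is an example.

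Given an output $\beta$, define the truncation $\phi|t$ by recursion in $M$. For atomic
$\phi$, let $\phi|t=\phi$. For other formulae, let $\phi|0=\beta(\phi)$ and
\begin{gather*}
(\neg\phi)|(t*u)=\neg(\phi|t),\qquad(\exists v\phi)|(t*u)=\exists v(\phi|t),\\
(\phi\vee\psi)|(t*u)=(\phi|t)\vee(\psi|u).
\end{gather*}

Call a set $U$ of $\Lang^*$-sentences of depth at most $c$ \df{adequate up to $c$} if:
\begin{itemize}
\item $U$ is correct at all sentences of depth at most $c$, where for the atoms
$P_i(s,t)$ we require only that membership depends just on $i$, $s^\circ$ and $t^\circ$;
\item $(M,U_\theta)$ is inductive for each $\Lang^*$-formula $\theta$ of depth at most
$c$, where $U_\theta$ consists of the members of $U$ all of whose predicates $P_i$ occur
in $\theta$.
\end{itemize}

\begin{lemma}\label{copy}
Let $g$ be a stopping function for $d$, let $\beta$ be an output, and let $U$ be adequate
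up to $c\geq d^2$. Put $\phi^*=\phi|g(\pi(\sh(\phi)))$, and let $T$ be the set of
arithmetical sentences $\phi$ with $\phi^*\in U$. Then $(M,T)\models\CT^-+\REG+\INT$.
\end{lemma}
\begin{proof}
By induction in $M$, the map $\phi\mapsto\phi|t$ adds no free variables and commutes with
substitution of closed terms, and $\dpt(\phi|t)\leq\hgt(t)$. Substitution preserves
shapes, so $\phi(\bar s)^*=\phi^*(\bar s)$. Also $\dpt(\phi^*)\leq c$, and $\phi^*=\phi$
for atomic $\phi$. Since $g\circ\pi$ preserves $*$, we have
\[
(\neg\phi)^*=\neg\phi^*,\qquad(\phi\vee\psi)^*=\phi^*\vee\psi^*,\qquad
(\exists v\phi)^*=\exists v\phi^*.
\]
The correctness of $U$ now gives $\CT^-$.

Fix $\phi$ and let $\theta=\phi^*$. If $\phi$ has at most one free variable, then
$\{x\mid T\phi(\num{x})\}=\{x\mid\theta(\num{x})\in U_\theta\}$, which gives $\INT$.
Induction on depth in $(M,U_\theta)$ shows that membership in $U_\theta$ is unchanged when
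closed terms are replaced by closed terms with the same values. This gives $\REG$.
\end{proof}

The benefit of this construction is that $g$ is a bounded object. The following lemma on
bounded sets is due to Smith \cite{extendible}. We include its short proof.

\begin{lemma}\label{extend}
Let $\N$ be an elementary end extension of an inductive $\M$, and let $G\subseteq M$ be any
bounded set. Then $(\M,G)\prec(\N,G)$.
\end{lemma}
\begin{proof}
For each formula $\theta(\bar x)$ we find a function $f$, definable in $\M$ and with
bounded range, and a set $A\subseteq M$, such that $\theta(\bar x)$ is equivalent to
$f(\bar x)\in A$ in both structures. This suffices, because $\M\prec\N$. Note that the
values of $f$ in $\N$ also lie in $M$.

If $\theta$ does not mention $G$, use its characteristic function. For $G(t)$, use
$f=\min(t,b)$ and $A=G$, where $b\in M$ exceeds all elements of $G$. For a negation, take
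the complement of $A$. For a disjunction, pair the two functions. For
$\exists y\,\theta(\bar x,y)$, let $f'(\bar x)$ be the code of the set of all values
$f(\bar x,y)$, and let $A'$ consist of the codes of sets which meet $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $(M,V)\models\UTB$. For standard $k$, the set $\Gamma^{k+1}(\emptyset)$ is correct at
all sentences of depth at most $k$. This remains true for $\Lang^*$ if we declare all atoms
$P_i(s,t)$ false. The set is defined by an arithmetical formula $\tau_k$ which depends
primitive recursively on $k$. By overspill in $(M,V)$, there is a nonstandard $c$ such that
$\{y\mid V\tau_c(\num{y})\}$ is correct at all sentences of depth at most $c$. Its
restriction $U$ to these sentences is definable in $(M,V)$, so it is adequate up to $c$.

Choose $d$ with $d^2\leq c$ and a stopping function $g$ by Lemma \ref{exists}. Lemma
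\ref{copy}, with the constant output, gives $(M,T)\models\CT^-+\REG+\INT$, where $T$ is
definable in $(M,V,g)$. For $\kappa>|M|$, let $(N,V')$ be a $\kappa$-like elementary end
extension of $(M,V)$. Lemma \ref{extend}, applied to the graph of $g$, gives
$(M,V,g)\prec(N,V',g)$. So the definition of $T$ yields $T'$ with $(M,T)\prec(N,T')$.
Finally, if $\kappa$ is regular, then every expansion of a $\kappa$-like model satisfies
collection. Hence $(M,T)\models\Coll$.
\end{proof}

We can now answer both versions of Question \ref{q1}. We use the standard fact that every
countable recursively saturated model of $\PA$ expands to $\UTB$ \cite[Chapter 15]{kaye}.

\begin{corollary}\label{cor1}
For every $M\models\PA$ and every cardinal $\kappa>|M|$, there is a $\kappa$-like
$N\succ M$ which expands to a model of $\CT^-+\REG+\INT+\Coll$.
\end{corollary}
\begin{proof}
Take a countable recursively saturated $M_0\equiv M$, and choose $V,c,d,g$ for it as in the
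last proof. By compactness, some $M'\succ M$ of cardinality $|M|$ has an expansion
elementarily equivalent to $(M_0,V,c,d,g)$. Once these objects were chosen, that proof used
only their first-order properties. So $M'$ satisfies condition (3) of Theorem \ref{B}.
\end{proof}

As in \cite{mpt}, a model is \df{short recursively saturated} if it realises every
recursive type which has finitely many parameters and contains a formula $x<a$.

\begin{corollary}\label{cor2}
Let $M\models\PA$ be countable and let $\kappa$ be uncountable. Then $M$ has a
$\kappa$-like elementary end extension which expands to $\CT^-$ if and only if $M$ is short
recursively saturated. In that case the expansion can also satisfy $\REG$, $\INT$ and
$\Coll$.
\end{corollary}
\begin{proof}
Such an extension is recursively saturated by Lachlan's theorem, and its elements below any
$a\in M$ lie in $M$. So the condition is necessary. Conversely, a countable short
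recursively saturated model has a recursively saturated elementary end extension
\cite[Theorem 2.8]{smorynski}, which we may take to be countable. That extension expands to
$\UTB$, and Theorem \ref{B} applies to it.
\end{proof}

\section{A Model of $\CT^-+\INT$ with No End Extension}\label{s4}

We finish by showing that countability cannot be dropped from Theorem \ref{A}, or from the
end extension theorem of \cite{coll}.

\begin{theorem}\label{C}
There is a model of $\CT^-+\REG+\INT$ of cardinality $\aleph_1$ which has no proper end
extension satisfying $\CT^-$.
\end{theorem}

Following Mills \cite{mills}, we use uncountably many eventually different functions into a
countable interval. Our task is to define all of them under a single truth predicate.

Start with a countable nonstandard $(M_0,V_0)\models\UTB$. By Fact \ref{ms}, build a
continuous chain $(M_\xi,V_\xi)_{\xi<\omega_1+\omega}$ in which each successor is a proper
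conservative elementary end extension of the same cardinality. Its union $(M,V)$ has
cardinality $\aleph_1$ and cofinality $\omega$, and it is conservative over each member of
the chain. Fix a nonstandard $a\in M_0$, and choose
$b_\xi\in M_{\xi+1}\setminus M_\xi$ for $\xi<\omega_1$. Then
\begin{equation}\label{sparse}
\text{a coded set whose size lies in $M_0$ contains only finitely many $b_\xi$.}
\end{equation}
Indeed, if it contained $b_{\xi_0},b_{\xi_1},\ldots$ with $\xi_0<\xi_1<\cdots$, it would be
unbounded in $M_{\sup_n\xi_n}$, contrary to Fact \ref{bounded}.

\begin{definition}
Let $\sigma$ be a coded sequence of $n$-tuples from $[0,a)$. Let $Q(n,\sigma)$ consist of
the coded sequences of such tuples which extend $\sigma$ and in which every tuple beyond
$\sigma$ has pairwise distinct coordinates. We order it by extension.

For standard $n$, a tuple $\bar f=(f_1,\ldots,f_n)$ of functions $M\to[0,a)$ is
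\df{generic} if there is $\sigma$ such that all sufficiently long initial segments of
$x\mapsto\bar f(x)$ lie in $Q(n,\sigma)$, and every dense open subset of $Q(n,\sigma)$
definable in $(M,V)$ contains one of them.
\end{definition}

In particular, any two members of a generic tuple differ at all sufficiently large
arguments.

\begin{lemma}\label{generic}
There are functions $f_\xi$, for $\xi<\omega_1$, such that every finite tuple of them with
distinct indices is generic.
\end{lemma}
\begin{proof}
Let $(m_k)_{k\in\omega}$ be increasing and cofinal in $M$, and let $\rho_i(p,z)$, for
$i\in\omega$, list the formulae of the language of $(M,V)$. At stage $k$ we have coded
sequences $f_s$ of a common length, one for each binary word $s$ of length $k$. The sequence
at stage $0$ is empty. We begin stage $k+1$ by putting $f_{s0}=f_{s1}=f_s$. Whenever we
lengthen these $2^{k+1}$ sequences, we give them pairwise distinct values below $a$ at each
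new place.

First make their length at least $m_k$. Then treat in turn each $j\leq k$ and each tuple
$s_1,\ldots,s_n$ of words of length $k+1$ whose restrictions to $j$ are distinct. Let $\sigma$
be the sequence of tuples formed by $f_{s_1\restriction j},\ldots,f_{s_n\restriction j}$. The
current $f_{s_1},\ldots,f_{s_n}$ form a condition in $Q(n,\sigma)$. Consider those sets
defined by $\rho_i(\cdot,z)$, with $i\leq k$ and $z\leq m_k$, which are dense and open in
$Q(n,\sigma)$. By induction in $(M,V)$, their intersection is dense. Extend the condition into
it, and fill in the other sequences with the least unused values. There is room for this
because $a$ is nonstandard. The stage ends after finitely many such tasks.

For $r\in2^\omega$, put $f_r=\bigcup_k f_{r\restriction k}$. Distinct $r_1,\ldots,r_n$ have
distinct restrictions to some $j$. Every later stage treats them with the same $\sigma$, so
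$(f_{r_1},\ldots,f_{r_n})$ is generic. Choose $\aleph_1$ of the $f_r$.
\end{proof}

\begin{lemma}\label{force}
For some nonstandard $c\in M_0$ there is a set $U$, adequate up to $c$, such that for all
$\xi<\omega_1$ and all closed terms $s,t$,
\[
P_{b_\xi}(s,t)\in U\iff f_\xi(s^\circ)=t^\circ.
\]
\end{lemma}
\begin{proof}
First, $(M,V,\bar f)$ is inductive whenever $\bar f$ is generic. This is the usual argument
for arithmetical forcing \cite{simpson}. For each standard formula $\psi$, forcing is
definable in $(M,V)$, and $\psi(x)$ is true if and only if an initial segment of $\bar f$
forces it. Given a condition $p$, either no extension of $p$ forces any $\psi(x)$, or there is
a least $x$ for which some extension $q$ does. In the second case no extension of $q$ forces
$\psi(x')$ for any $x'<x$. Genericity then gives the least number principle for $\psi$.

Next we define forcing for $\Lang^*$-sentences. It depends on a parameter
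$w=(n,\sigma,i_1,\ldots,i_n)$, and $p,q$ range over $Q(n,\sigma)$:
\begin{itemize}
\item $p\Vdash s=t$ iff $s^\circ=t^\circ$;
\item $p\Vdash P_i(s,t)$ iff, for some $j$, we have $i=i_j$, the tuple $p(s^\circ)$ is
defined, and its $j$-th coordinate is $t^\circ$;
\item $p\Vdash\phi\vee\psi$ iff $p\Vdash\phi$ or $p\Vdash\psi$;
\item $p\Vdash\exists v\phi$ iff $p\Vdash\phi(\num{x})$ for some $x$;
\item $p\Vdash\neg\phi$ iff no $q\supseteq p$ forces $\phi$.
\end{itemize}
For standard $k$, an arithmetical formula with the parameter $a$ defines a relation which
obeys these clauses for all $w$ and all sentences of depth at most $k$. This formula depends
primitive recursively on $k$. Apply $V$ to these formulae and use overspill. We obtain a
relation definable in $(M,V)$ which obeys the clauses up to a nonstandard depth $c\in M_0$,
for all $w$ at once. By induction on depth, a forced sentence remains forced under extension.

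Let $E\subseteq\omega_1$ be finite and nonempty. Take the parameter $w$ given by the generic
tuple $(f_\xi)_{\xi\in E}$ and the indices $(b_\xi)_{\xi\in E}$. Let $U_E$ be the set of
sentences of depth at most $c$ forced by an initial segment of this tuple. The conditions
forcing $\phi$ or $\neg\phi$ form a definable dense open set, and no condition forces both.
So $U_E$ is correct at negations, and the other clauses are immediate. The set $U_E$ interprets
$P_{b_\xi}$ as the graph of $f_\xi$ for $\xi\in E$, and all other $P_i$ as empty. It is
definable in the inductive structure $(M,V,f_\xi)_{\xi\in E}$.

Say that $E$ \emph{supports} a formula if $\xi\in E$ for every $P_{b_\xi}$ occurring in it. If
$E\subseteq E'$, then $U_E$ and $U_{E'}$ agree on the sentences supported by $E$, by induction
on depth in $(M,V,f_\xi)_{\xi\in E'}$. A formula of depth at most $c$ contains at most $2^c$
predicates, so by \eqref{sparse} it has a finite support. Let $U$ consist of the sentences
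which belong to $U_E$ for some, equivalently every, finite nonempty support $E$. A support of a
sentence also supports its children, so $U$ is correct up to depth $c$. If $E$ supports
$\theta$, then $U_\theta$ is definable from $U_E$. Hence $U$ is adequate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $c$ and $U$ from Lemma \ref{force}. Since $[0,a]$ is countable, Lemma \ref{exists} gives a
stopping function for some nonstandard $d$ with $d^2\leq c$. Define an output as follows. If
$\phi$ is quantifier-free and $s=t$ is its leftmost atom, let
\[
\beta(\phi)=P_i(s,t),\qquad\text{where } i=\lfloor\dpt(\phi)/(c+1)\rfloor.
\]
Otherwise let $\beta(\phi)$ be $0=0$. Lemma \ref{copy} gives $(M,T)\models\CT^-+\REG+\INT$.

Let $\eta_0$ be the formula $x=y$, and let $\eta_{j+1}=\eta_j\vee\eta_j$. Put
$\theta_\xi=\eta_{b_\xi(c+1)+c}$. The truncation $\theta_\xi^*$ stops only at subformulae
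$\eta_j$ with $b_\xi(c+1)\leq j\leq b_\xi(c+1)+c$, none of which is atomic. It is therefore
built by disjunctions from the single atom $P_{b_\xi}(x,y)$. By induction in
$(M,U_{\theta_\xi^*})$,
\[
T\theta_\xi(\num{x},\num{y})\iff f_\xi(x)=y.
\]
Hence, for all $\xi\neq\zeta$ and a suitable $e_{\xi\zeta}\in M$, the set $T$ contains the
sentences
\[
\forall x\,\exists y<\num{a}\ \theta_\xi(x,y)\qquad\text{and}\qquad
\forall x>\num{e_{\xi\zeta}}\ \forall y\,
\neg\bigl(\theta_\xi(x,y)\wedge\theta_\zeta(x,y)\bigr).
\]

Suppose that $(N,T')\models\CT^-$ is an end extension of $(M,T)$ and that $x\in N\setminus M$.
The displayed sentences belong to $T'$, and the syntactic operations of $N$ agree with those of
$M$. By the compositional axioms, for each $\xi$ there is $y_\xi<a$ with
$T'\theta_\xi(\num{x},\num{y_\xi})$, and the $y_\xi$ are pairwise distinct. But $a$ has the same
predecessors in $N$ as in the countable model $M_0$. This is a contradiction.
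\end{proof}

By Theorem \ref{B}, this same $M$ carries another truth predicate which has elementary end
extensions of all larger cardinalities. The obstruction thus lies in the choice of $T$. Our
model has cofinality $\omega$, and we do not know whether a counterexample can be
$\omega_1$-like. We also leave open when the extension in Theorem \ref{A} can be chosen to
satisfy $\REG$.

\end{document}
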